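\documentclass[english,twocolumn,prd,aps]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Exact constituent quark number scaling from $\Omega$--$\phi$ pair spectra in fluctuating $pp$ collision events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the constituent quark number scaling of $\Omega$ and $\phi$ has an exact form which survives event-by-event fluctuations of the quark spectrum. Under equal velocity combination, the $\Omega$--$\phi$ pair distribution has equal slopes in the two transverse momenta whenever these are in the ratio $3:2$. This law has no free coefficient. It holds for arbitrary quark numbers, spectra and correlations, provided strange quarks and antiquarks enter symmetrically, and we prove that it is the only constraint on the pair distribution in that case. A version for $\Omega\bar{\Omega}\phi$ needs no such symmetry. For quarks that are independent within each event we obtain a stronger inequality, which is complete for any two momenta. The known scaling of single-hadron spectra is recovered when the pair distribution factorizes. Otherwise its violation is given exactly by the normalized $\Omega$--$\phi$ correlation function. We construct a pure combination sample which reproduces the published model fit of the $\phi$ spectrum at $\sqrt{s}=13$ TeV and violates the known scaling by 27\% at 1.5 GeV/$c$ per quark, while obeying the new law exactly. All results are analytic, and the pair relations are predictions for future measurements.
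\end{abstract}
\maketitle

\section{Introduction\label{sec:intro}}

The conversion of soft partons into hadrons cannot be computed in perturbative QCD, and its mechanism has to be inferred from regularities among identified hadrons. In heavy-ion collisions, large baryon-to-meson ratios point to quark combination \cite{Greco,Fries,Hwa}. Collective correlations and enhanced strangeness have since been seen in $pp$ collisions at the LHC \cite{CMS,ALICEnature}, which raises the question of whether the same mechanism acts in small systems.

A central piece of evidence concerns $\Omega(sss)$ and $\phi(s\bar s)$. In the equal velocity combination (EVC) model their spectra $f_h=dN_h/dp_T$ are the cube and the square of the strange quark spectrum. With $k$ the transverse momentum per quark, this gives
\begin{equation}
S(k)\equiv\frac{f_{\Omega}^{1/3}(3k)}{f_{\phi}^{1/2}(2k)}=\text{const}.\label{eq:old}
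\end{equation}
This quark number scaling was found in $p$-Pb data \cite{SongpPb}. Zhang, Li, Shao and Song \cite{Zhang} found it in inelastic $pp$ events at $\sqrt{s}=13$ TeV and in high-multiplicity events at 7 TeV. They also showed that Pythia8 and Herwig6.5 miss it by more than 20\% at $k\gtrsim1.5$ GeV/$c$. It was later examined in heavy-ion collisions \cite{SongAA} and in $pp$ collisions at 5.02 TeV and 200 GeV \cite{Li502,Song200}. Most recently, Li, Song and Shao \cite{Li2026} tested it in multiplicity classes at 13 TeV and related the $\Omega/\phi$ ratio to the curvature of the quark spectrum.

The derivation of Eq.~(\ref{eq:old}) assigns one quark spectrum to a whole event sample and neglects quark correlations. However, spectra in $pp$ collisions harden with multiplicity \cite{ALICEphi}, and the average of a cube is not fixed by the average of a square. Gou et al.\ \cite{Gou} proposed such event mixing as a qualitative explanation of the violation seen in minimum-bias data at 7 TeV. A similar problem with spatial averages is known for the scaling of elliptic flow \cite{Molnar,Pratt}.

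Here we find a scaling law which is unaffected by event averaging. Let $C=d^2N/dP_\Omega dP_\phi$ be the distribution of $\Omega$--$\phi$ pairs from the same event, where $P_\Omega$ and $P_\phi$ are transverse momenta. We show that
\begin{equation}
\frac{\partial C}{\partial P_\Omega}=\frac{\partial C}{\partial P_\phi}\qquad\text{at}\quad\frac{P_\Omega}{3}=\frac{P_\phi}{2}.\label{eq:main}
\end{equation}
This holds in EVC for any fluctuations and correlations that treat $s$ and $\bar s$ symmetrically. Now regard $C$ as a function of $q=P_\Omega/3$ and $p=P_\phi/2$, with the first argument always referring to $\Omega$. If quarks are independent within each event, we obtain in addition
\begin{equation}
C^3(p,q)\le C(p,p)\,C^2(q,p)\label{eq:ineq}
\end{equation}
for all $p$ and $q$. We prove a converse of each relation. When $C$ is proportional to the product of the two single spectra, each of them reduces to Eq.~(\ref{eq:old}). In general, Eq.~(\ref{eq:main}) fixes the momentum dependence of $S$ exactly in terms of a measurable correlation function.

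Two-hadron distributions have been studied in combination models before. The closest work is that of Fries, Bass and M\"uller \cite{FBM}, who expressed them through multi-parton densities. To first order in weak two-parton correlations, they found amplification factors 4, 6 and 9 for meson-meson, meson-baryon and baryon-baryon pairs. Momentum-integrated correlations were obtained by quark counting in Refs.~\cite{Count1,Count2}. To our knowledge, the relations (\ref{eq:main}) and (\ref{eq:ineq}) have not been given before. They involve no expansion in the strength of the correlations.

Sec.~\ref{sec:model} states the model and explains why single-hadron spectra do not suffice. Sec.~\ref{sec:general} derives the pair relations and their converses. Sec.~\ref{sec:classes} applies them to mixtures of multiplicity classes and to a solvable sample, and Sec.~\ref{sec:summary} contains the summary and discussion.

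\section{Pair production under equal velocity combination approximation\label{sec:model}}

As in Ref.~\cite{Zhang}, we use one-dimensional $p_T$ distributions at midrapidity. Momenta per quark lie in an open interval $K$ on which EVC is assumed to apply. The event-averaged spectra are written as
\begin{equation}
G(k)=f_\Omega(3k),\qquad F(k)=f_\phi(2k).
\end{equation}

\subsection{Hadron production at a given state of the quark system}

By an event we mean a state of the quark system. It is specified by the quark numbers, the joint momentum distribution of the partons, and any variable used in the event selection. Angular brackets denote the average over events.

In EVC, $n$ partons of equal mass form a hadron of momentum $P$ with the combination function $\kappa\prod_i\delta(k_i-P/n)$ \cite{Gou}. The coefficient $\kappa$ does not depend on momentum, but it may depend on the event. An $\Omega$--$\phi$ pair contains four $s$ quarks and one $\bar s$. We fold their joint density with the two sets of delta functions, as in the narrow wave function limit of Ref.~\cite{FBM}. This gives
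\begin{equation}
C(q,p)=\rho(q,q,q,p,p).\label{eq:Crho}
\end{equation}
Here $\rho(k_1,\dots,k_5)$ is the five-parton density, weighted by the combination coefficient and averaged over events, and $k_5$ belongs to the antiquark. We take $G$, $F$, $C$ and $\rho$ to be positive and continuously differentiable.

Since the four quarks are identical, $\rho$ is automatically symmetric in $k_1,\dots,k_4$. We consider two levels of further assumption.

(A) \emph{Symmetric partons.} The density $\rho$ is symmetric in all five arguments. Correlations of any order and strength are allowed.

(B) \emph{Independent partons in each event.} All $s$ and $\bar s$ of an event are drawn independently from a common spectrum $f(k)$, which varies from event to event in any way. Then
\begin{align}
G(k)&=\langle\kappa_\Omega f^3(k)\rangle,\qquad F(k)=\langle\kappa_\phi f^2(k)\rangle,\label{eq:GF}\\
C(q,p)&=\langle\kappa_{\Omega\phi}\,f^3(q)f^2(p)\rangle.\label{eq:CB}
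\end{align}
Unless stated otherwise, $f$ is positive and smooth. We assume that derivatives can be taken under the average, which is automatic for finitely many event types. We write $h=(\ln f)'$ for the local slope.

Assumption (B) implies (A). The model of Refs.~\cite{Zhang,Li2026} is the special case of (B) in which the shape of $f$ is the same in all events of the sample.

\subsection{Event fluctuations and their effects on single-hadron spectra}

The coefficients in Eqs.~(\ref{eq:GF}) and (\ref{eq:CB}) contain the counting factors. For example, $\kappa_\Omega\propto N_s(N_s-1)(N_s-2)$ vanishes below the $\Omega$ threshold. They also contain spin weights and the normalization required by overall quark number conservation. We leave them as arbitrary non-negative functions of the event. Our results therefore hold for every quark number distribution, and threshold effects are included exactly.

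At this level of generality there is no relation at all between $G$ and $F$. To see this, take any positive smooth $G$ and $F$ on a compact part of $K$, and choose $0<b<\min(F/G^{2/3})$. Consider two event types, with their probabilities absorbed into the coefficients:
\begin{align}
f_1&=G^{1/3}, & (\kappa_\Omega,\kappa_\phi)&=(1,b),\nonumber\\
f_2&=(F-bG^{2/3})^{1/2}, & (\kappa_\Omega,\kappa_\phi)&=(0,1).
\end{align}
The second type represents events with $N_s\le2$. Substitution in Eq.~(\ref{eq:GF}) returns $G$ and $F$. Hence a test of combination with these two spectra alone always relies on an assumption about fluctuations.

\section{Results in arbitrary event samples\label{sec:general}}

The difficulty just described arises because $\Omega$ and $\phi$ are drawn from different events with different weights. The two hadrons of a pair come from the same event, and this restores an exact relation.

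\subsection{Scaling law for the pair distribution}

Assume (A). At the point $(k,k,k,k,k)$, symmetry makes all five partial derivatives of $\rho$ equal to one function $D(k)$. The variable $q$ occupies three arguments in Eq.~(\ref{eq:Crho}) and $p$ occupies two. The chain rule gives $\partial_qC=3D$ and $\partial_pC=2D$ at $q=p=k$, so that
\begin{equation}
\tfrac13\,\partial_qC=\tfrac12\,\partial_pC\qquad\text{at }q=p.\label{eq:law}
\end{equation}
This is Eq.~(\ref{eq:main}). It is linear in $C$, so it is preserved when samples are merged or when $\Omega^-$ and $\bar\Omega^+$ are added.

\emph{Conversely, every positive continuously differentiable $C$ which obeys Eq.~(\ref{eq:law}) has the form (\ref{eq:Crho}) with a positive, symmetric, continuously differentiable $\rho$.} We prove this by constructing $\rho$. Let $x(k)$ be a smooth map of $K$ onto the real line with $x'>0$. Define $L(u,w)=\ln C(q,p)$ on the whole plane through
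\begin{equation}
x(q)=u+\tfrac25w,\qquad x(p)=u-\tfrac35w.\label{eq:uw}
\end{equation}
Eq.~(\ref{eq:law}) then reads $\partial_wL(u,0)=0$. For five arbitrary momenta, put $u=\frac15\sum_ix(k_i)$, $y_i=x(k_i)-u$ and
\begin{equation}
\sigma=\Big(\frac56\sum_iy_i^2\Big)^{1/2},\qquad t=-\frac{25}{6\sigma^3}\sum_iy_i^3 .
\end{equation}
The quantities $u$, $\sigma$ and $t$ are symmetric in the momenta. For $\sigma>0$ define
\begin{equation}
\ln\rho=\frac{1+t}{2}L(u,\sigma)+\frac{1-t}{2}L(u,-\sigma),\label{eq:ext}
\end{equation}
and for $\sigma=0$ put $\ln\rho=L(u,0)$.

At $(q,q,q,p,p)$, Eq.~(\ref{eq:uw}) gives $\sum y_i^2=6w^2/5$ and $\sum y_i^3=-6w^3/25$. Thus $\sigma=|w|$ and $t=\operatorname{sgn}w$, and Eq.~(\ref{eq:ext}) gives $\ln\rho=L(u,w)$, as required.

It remains to check regularity on the line $\sigma=0$. By homogeneity in the $y_i$, both $t$ and $\nabla\sigma$ are bounded, and $\nabla t=O(1/\sigma)$. Since $\partial_wL$ is continuous and vanishes at $w=0$, we have $\partial_wL(u,\pm\sigma)\to0$ and $L(u,\sigma)-L(u,-\sigma)=o(\sigma)$, locally uniformly in $u$. The terms of $\nabla\ln\rho$ containing $\nabla\sigma$ or $\nabla t$ therefore tend to zero, and the rest tends to $\partial_uL(u,0)\nabla u$. So $\ln\rho$ is continuous and its gradient extends continuously to the line. This completes the proof, and shows that Eq.~(\ref{eq:law}) is the entire content of (A) for the pair distribution.

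Assumption (A) can fail if an $s$ and an $\bar s$ keep a momentum correlation from their common creation. An exact law still holds for three hadrons. The distribution of $\Omega^-\bar\Omega^+\phi$ at momenta $(3q,3\bar q,2p)$ is
\begin{equation}
T(q,\bar q,p)=\rho_8(q,q,q,p;\bar q,\bar q,\bar q,p),
\end{equation}
where $\rho_8$ is the weighted density of four $s$ and four $\bar s$. It is automatically symmetric within each group of four arguments. Let $D_s$ and $D_{\bar s}$ be its derivatives with respect to one quark and one antiquark momentum, taken where all eight momenta coincide. Then $\partial_qT=3D_s$, $\partial_{\bar q}T=3D_{\bar s}$ and $\partial_pT=D_s+D_{\bar s}$, which gives
\begin{equation}
2\frac{\partial T}{\partial P_\phi}=\frac{\partial T}{\partial P_\Omega}+\frac{\partial T}{\partial P_{\bar\Omega}}\qquad\text{at }q=\bar q=p.\label{eq:triple}
\end{equation}
This requires nothing of the parton distribution beyond differentiability. In particular, the $s$ and $\bar s$ spectra may differ.

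\subsection{Scaling inequality at two different momenta}

Assume (B), fix $q$ and $p$, and define
\begin{equation}
M_n=\langle\kappa_{\Omega\phi}f^5(p)\,z^n\rangle,\qquad z=\frac{f(q)}{f(p)}.
\end{equation}
Four of these moments are observable:
\begin{align}
M_0&=C(p,p), & M_2&=C(p,q),\nonumber\\
M_3&=C(q,p), & M_5&=C(q,q).
\end{align}
H\"older's inequality for the weight $\kappa_{\Omega\phi}f^5(p)$ gives $M_2\le M_0^{1/3}M_3^{2/3}$, which is Eq.~(\ref{eq:ineq}). Together with its counterpart under $q\leftrightarrow p$, we have
\begin{equation}
M_2^3\le M_0M_3^2,\qquad M_3^3\le M_5M_2^2.\label{eq:two}
\end{equation}
Equality holds if and only if $z$ has the same value in almost all events that produce pairs. The inequality therefore detects fluctuations in the shape of the quark spectrum, and stays saturated if only the normalization fluctuates.

\emph{Conversely, any four positive numbers which obey Eq.~(\ref{eq:two}) arise from at most three event types, if $f$ is allowed to vanish at one of the two momenta.} For the first type take $f(p)=1$, $f(q)=M_3/M_2$ and the coefficient $M_2^3/M_3^2$. It contributes
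\begin{equation}
\big(M_2^3/M_3^2,\;M_2,\;M_3,\;M_3^3/M_2^2\big)
\end{equation}
to $(M_0,M_2,M_3,M_5)$. By Eq.~(\ref{eq:two}), the amounts missing from $M_0$ and $M_5$ are non-negative. They are supplied by types with $(f(p),f(q))=(1,0)$ and $(0,1)$, which contribute to Eq.~(\ref{eq:CB}) only at $(p,p)$ and $(q,q)$, respectively. These types are limits of positive spectra, so Eq.~(\ref{eq:two}) cannot be tightened. We make no such claim for three or more momenta.

\subsection{$p_T$ spectra of $\Omega$ and $\phi$}

We now return to the single-hadron scaling. Introduce the normalized correlation function
\begin{equation}
g(q,p)=\frac{C(q,p)}{G(q)F(p)},
\end{equation}
in which factorized detection efficiencies cancel. Divide Eq.~(\ref{eq:law}) by $C$ and substitute $\ln C=\ln g+\ln G+\ln F$. Since $S=G^{1/3}/F^{1/2}$, we obtain
\begin{equation}
\frac{d\ln S}{dk}=\gamma(k)\equiv\Big[\tfrac12\partial_p\ln g-\tfrac13\partial_q\ln g\Big]_{q=p=k}.\label{eq:gamma}
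\end{equation}
Under (A), the exact form of Eq.~(\ref{eq:old}) is therefore
\begin{equation}
f_\Omega^{1/3}(3k)=S(k_0)\,f_\phi^{1/2}(2k)\,\exp\int_{k_0}^k\gamma(k')\,dk'.\label{eq:corrected}
\end{equation}
The known scaling holds if and only if $\gamma=0$. This is the case in the model of Ref.~\cite{Zhang}, where $g$ is constant.

Under (B) there is also a version without derivatives. Substituting $C=gGF$ in Eq.~(\ref{eq:two}) gives
\begin{equation}
\frac{g^3(q,p)}{g(q,q)\,g^2(p,q)}\le\Big[\frac{S(p)}{S(q)}\Big]^6\le\frac{g(p,p)\,g^2(q,p)}{g^3(p,q)}.\label{eq:bracket}
\end{equation}
No narrower interval follows from these four values of $g$. Indeed, any $G$ and $F$ compatible with Eq.~(\ref{eq:bracket}) give values of $C$ which obey Eq.~(\ref{eq:two}). These are realized by the three event types above, with $\kappa_\Omega$ and $\kappa_\phi$ chosen small. The rest of $G$ and $F$ is supplied by events that produce no pairs.

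Eq.~(\ref{eq:gamma}) turns the published spectra into predictions without parameters. In inelastic events at 13 TeV, where Eq.~(\ref{eq:old}) is reported to hold \cite{Zhang,Li2026}, the integral of $\gamma$ must vanish to the same accuracy. In inelastic events at 7 TeV, the scaled $\Omega$ spectrum is flatter than that of $\phi$ \cite{Gou}. There the integral of $\gamma$ must be positive and equal to the measured rise of $\ln S$.

\subsection{Finite bins, momentum spread and multiple sources}

We next bound two departures from the ideal setting of (B), and then allow for several emitting regions.

First, let $C_{XY}$ be $C$ averaged over a bin $X$ for $\Omega$ and a bin $Y$ for $\phi$. Suppose that $X$ has width $d$ in momentum per quark, and that $|h|\le H$ on $X$ in every event. Denote bin averages by a bar. In each event put $\xi_X=(\overline{f^2})^{1/2}$ and $\eta_X=\overline{f^3}/\xi_X^3$, and likewise for $Y$. Jensen's inequality gives $\eta_Y\ge1$. If $\alpha\le f^2\le\beta$ on $X$, averaging $(\beta-f^2)(f^2-\alpha)\ge0$ gives
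\begin{equation}
\overline{f^4}\le(\alpha+\beta)\xi_X^2-\alpha\beta\le\frac{(\alpha+\beta)^2}{4\alpha\beta}\,\xi_X^4 .
\end{equation}
We can take $\beta/\alpha\le e^{2Hd}$. With the Cauchy--Schwarz inequality this yields $\eta_X^2\le\overline{f^4}/\xi_X^4\le\cosh^2(Hd)$. H\"older's inequality now gives
\begin{align}
C_{XY}^3&=\langle\kappa_{\Omega\phi}\eta_X\xi_X^3\xi_Y^2\rangle^3\nonumber\\
&\le\langle\kappa_{\Omega\phi}\eta_X\xi_X^5\rangle\,\langle\kappa_{\Omega\phi}\eta_X\xi_X^2\xi_Y^3\rangle^2\nonumber\\
&\le\cosh^2(Hd)\,C_{XX}C_{YX}^2 .
\end{align}
For $Hd=0.2$ the extra factor is 1.04, and its sixth root is 1.007.

Second, let the quarks of the $\Omega$ have momenta $q+\delta_{1,2,3}$ and the partons of the $\phi$ have momenta $p+\delta_{4,5}$. The offsets sum to zero within each hadron. Let their weight be non-negative, independent of $q$ and $p$, and confined to $|\delta_i|\le\delta$. At $q=p=k$, the difference of the two logarithmic slopes of $C$ is an average, with non-negative weights, of
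\begin{equation}
\frac13\sum_{i=1}^3h(k+\delta_i)-\frac12\sum_{i=4}^5h(k+\delta_i).
\end{equation}
The constant and linear terms of the Taylor expansion cancel. If $|h''|\le\Lambda$ in every event, each of the two remainders is at most $\Lambda\delta^2/2$, so that
\begin{equation}
\Big|\frac{\partial\ln C}{\partial P_\Omega}-\frac{\partial\ln C}{\partial P_\phi}\Big|\le\Lambda\delta^2\qquad\text{at }q=p.
\end{equation}
For exponential or Gaussian event spectra, the law stays exact for any such wave function.

Third, suppose that a collision consists of a Poisson number of independent sources. Let each source obey (B), and let each hadron form within one source. Pairs from different sources then contribute exactly $G(q)F(p)$, and pairs from one source have the form (\ref{eq:CB}). In this case Eqs.~(\ref{eq:main}) and (\ref{eq:ineq}) hold for the connected distribution $C-GF$ in place of $C$.

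\section{Results in mixtures of multiplicity classes\label{sec:classes}}

In this section we assume (B), with $\kappa_\phi>0$ in every event that contributes. A subscript $\phi$ denotes the normalized average with weight $\kappa_\phi f^2(k)$. A subscript $C$ denotes the one with weight $\kappa_{\Omega\phi}f^3(q)f^2(p)$.

\subsection{Direction of the scaling violation}

Let $r(k)=\kappa_\Omega f(k)/\kappa_\phi$ be the $\Omega/\phi$ ratio of an event at equal momentum per quark. Differentiating Eq.~(\ref{eq:GF}) gives $\frac12(\ln F)'=\langle h\rangle_\phi$ and $\frac13(\ln G)'=\langle rh\rangle_\phi/\langle r\rangle_\phi$. Hence
\begin{equation}
\gamma(k)=\frac{\operatorname{Cov}_\phi(r,h)}{\langle r\rangle_\phi}.\label{eq:cov}
\end{equation}
Quark number fluctuations and thresholds thus break Eq.~(\ref{eq:old}) only through their correlation with the slope of the spectrum.

Consider classes $j=1,\dots,m$, each with a single spectrum, and let $\pi_j(k)>0$ be their shares of $F(k)$. Then
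\begin{equation}
\operatorname{Cov}_\phi(r,h)=\sum_{i<j}\pi_i\pi_j(r_j-r_i)(h_j-h_i).\label{eq:sum}
\end{equation}
Suppose that $h_1\le\dots\le h_m$ on $[k_0,k_1]$, and that $r_1\le\dots\le r_m$ at the single point $k_0$. Since $r_j(k)=r_j(k_0)\exp\int_{k_0}^kh_j$, the second ordering persists on the whole interval. Every term of Eq.~(\ref{eq:sum}) is then non-negative, and $S$ cannot decrease. This makes precise the event mixing argument of Ref.~\cite{Gou}.

Under the same conditions, $S$ is constant only if all classes have the same shape. For if $S$ is constant, then $(r_m-r_1)(h_m-h_1)=0$ everywhere. On any open interval where $h_m>h_1$ we would have $r_1=r_m>0$. Taking logarithmic derivatives gives $h_1=h_m$, a contradiction. Thus, for ordered classes with different shapes, Eq.~(\ref{eq:old}) cannot be exact both in each class and in their union. Eq.~(\ref{eq:main}) is exact in both.

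\subsection{Curvature of the quark $p_T$ distribution}

Differentiating Eq.~(\ref{eq:CB}) at general momenta gives
\begin{equation}
\frac{\partial\ln C}{\partial P_\Omega}-\frac{\partial\ln C}{\partial P_\phi}=\langle h(q)-h(p)\rangle_C.\label{eq:curv}
\end{equation}
For a fixed shape and $P_\Omega=P_\phi=P$, this reduces to the relation $d\ln(f_\Omega/f_\phi)/dP=h(P/3)-h(P/2)$ of Ref.~\cite{Li2026}. Eq.~(\ref{eq:curv}) extends that relation to fluctuating spectra.

The curvature read from the scaled $\phi$ spectrum is biased upwards by fluctuations, because Eq.~(\ref{eq:GF}) gives
\begin{equation}
\tfrac12(\ln F)''=\langle h'\rangle_\phi+2\operatorname{Var}_\phi(h).\label{eq:bias}
\end{equation}
For the events that produce pairs, the two contributions can be separated. At $q=p$, Eq.~(\ref{eq:CB}) gives $\partial_q\partial_p\ln C=6\operatorname{Var}_C(h)$ and $\partial_p^2\ln C=2\langle h'\rangle_C+4\operatorname{Var}_C(h)$. Therefore
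\begin{align}
\operatorname{Var}_C(h)&=\tfrac16\,\partial_q\partial_p\ln g,\\
\langle h'\rangle_C&=\tfrac12\,\partial_p^2\ln C-\tfrac13\,\partial_q\partial_p\ln C.
\end{align}
The factor 6 is the meson-baryon counting factor of Ref.~\cite{FBM}.

These results can be displayed in one histogram. Fix the total momentum $P_\Omega+P_\phi=5k$ and let $\Delta=q-p$, so that $q=k+2\Delta/5$ and $p=k-3\Delta/5$. Then
\begin{equation}
\partial_\Delta C=\tfrac65\,C\,\langle h(q)-h(p)\rangle_C.\label{eq:peak}
\end{equation}
After integration over any fixed compact window of $k$ in $K$, the distribution of $\Delta$ has zero slope at $\Delta=0$. By Eq.~(\ref{eq:law}), this already follows from (A). If $\ln f$ is concave in every event, the right side of Eq.~(\ref{eq:peak}) is non-negative for $\Delta<0$ and non-positive for $\Delta>0$. At each total momentum, the pair distribution then has its maximum exactly at $P_\Omega:P_\phi=3:2$, however large the fluctuations are.

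\subsection{A solvable sample at $\sqrt{s}=13$ TeV}

We use GeV units with $c=1$. For inelastic events at 13 TeV, Ref.~\cite{Zhang} extracted
\begin{equation}
f_s(k)\propto(k+a_s)^{b_s}\Big(1+\frac{\epsilon_k}{n_sc_s}\Big)^{-n_s},\label{eq:fit}
\end{equation}
where $\epsilon_k=\sqrt{k^2+M_s^2}-M_s$. The parameters are $a_s=0.15$, $b_s=0.649$, $n_s=4.14$, $M_s=0.5$ and $c_s=0.346$.

A factor of this type is a gamma mixture of exponentials \cite{Wilk}. We use this observation to build a fluctuating sample. Take event spectra $f(k)=(k+a_s)^{b_s}e^{-\lambda\epsilon_k}$ and constant coefficients $\kappa$. Let $\lambda$ follow a gamma distribution with shape $\nu=2n_s$ and scale $\theta=1/(2n_sc_s)$. Its relative width is $\nu^{-1/2}\approx0.35$. Using $\langle e^{-\lambda E}\rangle=(1+\theta E)^{-\nu}$, we get
\begin{align}
F(k)&\propto(k+a_s)^{2b_s}(1+2\theta\epsilon_k)^{-\nu},\\
G(k)&\propto(k+a_s)^{3b_s}(1+3\theta\epsilon_k)^{-\nu},\\
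g(q,p)&\propto\Big[\frac{(1+3\theta\epsilon_q)(1+2\theta\epsilon_p)}{1+3\theta\epsilon_q+2\theta\epsilon_p}\Big]^{\nu}.\label{eq:gex}
\end{align}
The $\phi$ spectrum is exactly proportional to the square of Eq.~(\ref{eq:fit}). Nevertheless,
\begin{equation}
\frac{S(k)}{S(0)}=\frac{(1+2\theta\epsilon_k)^{\nu/2}}{(1+3\theta\epsilon_k)^{\nu/3}}\label{eq:Sex}
\end{equation}
is far from constant, as Table~\ref{tab:S} shows.

\begin{table}[h]
\caption{\label{tab:S}The scaling ratio of Eq.~(\ref{eq:Sex}).}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$k$ (GeV/$c$) & 0.5 & 1.0 & 1.5 & 2.0\\
$2\theta\epsilon_k$ & 0.1446 & 0.4315 & 0.7548 & 1.0901\\
$S(k)/S(0)$ & 1.02 & 1.11 & 1.27 & 1.46
\end{tabular}
\end{ruledtabular}
\end{table}

This sample is an illustration and is not a fit to the $\Omega$ data. All its hadrons are formed by equal velocity combination. Yet at $k\ge1.5$ GeV/$c$ its violation exceeds the 20\% level quoted for fragmentation generators in Ref.~\cite{Zhang}. A violation of that size therefore does not by itself exclude combination.

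The pair law accounts for the violation in full. Inserting Eq.~(\ref{eq:gex}) in the definition of $\gamma$ gives
\begin{equation}
\gamma(k)=\nu\theta\,\frac{d\epsilon_k}{dk}\Big[\frac{1}{1+2\theta\epsilon_k}-\frac{1}{1+3\theta\epsilon_k}\Big],
\end{equation}
which is the logarithmic derivative of Eq.~(\ref{eq:Sex}). With only the two momenta 0.5 and 1.5 GeV/$c$, Eq.~(\ref{eq:bracket}) gives $1.11\le S(1.5)/S(0.5)\le1.34$, and the exact value is 1.25.

The pair distribution also separates this sample from one with the fixed spectrum (\ref{eq:fit}). At $k=1.5$ GeV/$c$ the fixed spectrum has $h'\approx+0.25$ $(\text{GeV}/c)^{-2}$. By Eq.~(\ref{eq:peak}), its $\Delta$ distribution has a local minimum at zero there. In the fluctuating sample $\ln f$ is concave in every event, so the same point is a maximum. The convex tail of its $\ln F$ comes entirely from the variance term in Eq.~(\ref{eq:bias}).

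\section{Summary and discussion\label{sec:summary}}

We have derived the quark number scaling of $\Omega$ and $\phi$ in equal velocity combination without assuming a fixed quark spectrum or uncorrelated quarks.

There are four main results.
(1) For symmetric strange partons, the pair distribution obeys Eq.~(\ref{eq:main}) and no other constraint. Eq.~(\ref{eq:triple}) holds even without that symmetry.
(2) For partons that are independent within each event, the pair distribution obeys Eq.~(\ref{eq:ineq}), which is complete for two momenta.
(3) The scaling of Ref.~\cite{Zhang} is the case $\gamma=0$ of the exact relation (\ref{eq:corrected}). Its violation is determined by the normalized pair correlation and is bounded sharply by Eq.~(\ref{eq:bracket}).
(4) The curvature relation of Ref.~\cite{Li2026} extends to fluctuating samples, where pairs separate the curvature of the quark spectrum from the variance of its slope.

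These are statements about the EVC model, and they apply only in the momentum range where it does. Like Eq.~(\ref{eq:old}), they take combination to act on $dN/dp_T$, and they neglect feed-down and rescattering. If the product rule holds instead for the spectra divided by a fixed function $\mu(k)$, the same proofs apply to $C(q,p)/[\mu(q)\mu(p)]$. Agreement with the relations would not prove combination. For example, a Boltzmann factor common to two collinear hadrons is stationary at $P_\Omega/P_\phi=m_\Omega/m_\phi\approx1.64$, which is close to $3/2$. A failure of Eq.~(\ref{eq:main}), however, could not be attributed to thresholds or to the mixing of multiplicity classes, as a failure of Eq.~(\ref{eq:old}) can.

We know of no published $\Omega$--$\phi$ distribution that is differential in both transverse momenta. We have not tested the pair relations against data or event generators. Angular correlations of $\Xi$ with identified hadrons have been measured at 13 TeV \cite{ALICEXi}, and correlations of $\phi$ with multi-strange hadrons have been proposed as a probe of hadronization \cite{Bierlich}. Recording both transverse momenta in an $\Omega$--$\phi$ analysis would provide the test. Since Eq.~(\ref{eq:main}) is linear, all multiplicity classes can be pooled for it.

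\end{document}
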